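# Wedderburn–Artin and Osofsky Theorems for Semirings: On Semirings All of Whose Cyclic Semimodules Are Projective or Injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semiring is a right CP-semiring (CI-semiring) if all its cyclic right semimodules are projective (injective). We describe both classes among the semirings of *finite depth*, which include all rings and all finite semirings. For these semirings both properties are left-right symmetric, and the CI-semirings are exactly the additively regular CP-semirings. In particular, a finite additively idempotent semiring is a CP-semiring iff its ideals are generated by central idempotents and it has a dualizing element $d\le 1$. Without finite depth the symmetry fails: there is a right CP- and right CI-semiring that is neither left CP nor left CI.

**Mathematics Subject Classification:** 16Y60, 16D40, 16D50, 06F07.

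## 1. Introduction

A ring whose cyclic right modules are all projective is semisimple, so the Wedderburn–Artin theorem describes it and shows that the condition is left-right symmetric. By Osofsky's theorem [12], a ring whose cyclic right modules are all injective is semisimple too. Requiring *all* semimodules over a semiring to be projective gives nothing but semisimple rings [5]. The two conditions on cyclic semimodules do admit proper semirings, and so they are natural candidates for semisimplicity in this setting.

CI-semirings were introduced by Abuhlail, Il'in, Katsov and Nam [1], and CP-semirings by Il'in, Katsov and Nam [8]. These papers determine them among the semisimple, Gelfand, subtractive and anti-bounded semirings, and [8] also determines the ideal-simple CP-semirings. Related results on e-injective semimodules are in [2], and the subject is surveyed in [7]. For *simple* semimodules, Il'in [6] proved that projectivity of all of them implies injectivity of all of them, and that the former property is not left-right symmetric. Problems 6.2 and 6.3 of [8] ask which semirings are both CP and CI, and when these properties are symmetric. To our knowledge, these questions and the description of the two classes have been open even for finite semirings.

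We answer them for semirings of *finite depth*. This means that there is no infinite chain of left ideals $Se$, or of right ideals $eS$, with $e=e^2=e+e$. All rings, all finite semirings, all additively cancellative semirings and all division semirings have finite depth, and so does every CP-semiring found in [8].

Section 2 collects the necessary notions. In Section 3 we show that each primitive corner of a right CP-semiring of finite depth is the union of a group and a smaller CP-semiring, and that all ideals are generated by central idempotents (Theorem 3.3). We then construct a dualizing element $d\le1$ (Theorem 3.4).

In Section 4 we prove the converse. This gives a left-right symmetric description of the CP-semirings of finite depth (Theorem 4.2 and Corollary 4.3).

In Section 5 we show that every right CI-semiring is additively regular (Theorem 5.2). In finite depth, the right CI-semirings, the left CI-semirings and the additively regular CP-semirings coincide (Theorem 5.4).

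Section 6 shows that neither main theorem holds without finite depth. It also confirms Conjecture 6.1 of [8] and states what remains open.

Dualizing elements come from quantale theory [13, 11], and their connection with injective and projective semimodules was studied by Jipsen and Vannucci [10]. Layers of groups resembling ours occur in Jenei's representation of involutive commutative residuated chains [9]. For standard facts on semirings we refer to [4].

## 2. Preliminaries

Semirings have a zero and an identity, possibly equal. Semimodules are right semimodules unless stated otherwise, and $\mathbf B$ is the Boolean semifield. Throughout,
$$T:=I^+(S)=\{x\in S\mid x+x=x\}.$$

On every semimodule we write $a\le b$ if $a+c=b$ for some $c$. This preorder is compatible with the operations. *If $a+a=a$, then $a\le b$ iff $a+b=b$.* In particular, $\le$ is a partial order on $T$. We call $T$ *chain-finite* if this order has no infinite chains.

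The word *idempotent* alone refers to multiplication. For idempotents, $e\preceq f$ means $e=ef=fe$. The semirings $eSe$ are the *corners* of $S$, and a corner is *proper* if $e\ne1$. If $t^k=t^{k+1}$ for some $k$, we denote this idempotent by $t^\omega$. An idempotent $e$ is *primitive* if it is not a (possibly empty) sum of idempotents $\prec e$.

Suppose that $S$ has the descending chain condition (DCC) on idempotents. Then:

- every idempotent $e$ is a finite sum of primitive idempotents $\preceq e$;
- $xy=1$ implies $yx=1$, as the chain $y^nx^n$ shows;
- no corner is isomorphic to a proper corner of itself;
- we may argue by *induction on corners*, assuming a statement for all proper corners when proving it for $S$.

A *right congruence* is a congruence on $S_S$. Put $\ker a:=\{(x,y)\mid ax=ay\}$. The semimodule $S/\rho$ is projective iff $\rho=\ker e$ for an idempotent $e$ (cf. [8, Lemma 3.7]), and $\ker e$ is generated by the pair $(1,e)$.

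An element $a$ is *additively regular* if $a+a\le a$. The semiring $S$ is *additively regular* if $1$ is, and *additively $\pi$-regular* if some $n1$, $n\ge1$, is. In the latter case let $\varepsilon$ be the zero of the additive group containing $n1$. Both $\varepsilon x$ and $x\varepsilon$ are elements $u\in T$ with $u\le nx\le u$. Hence $\varepsilon$ is a central idempotent and $T=\varepsilon S$.

Put $\eta:=1+\varepsilon$. The additively regular elements form the ideal $\eta S$, and each $x\in\eta S$ has a negative $-x\in\eta S$ in the additive group with zero $\varepsilon x$. If $S$ is additively regular, then
$$R(S):=\{x\mid \varepsilon x=\varepsilon\}$$
is a ring with zero $\varepsilon$ and identity $1$.

Finite depth passes to corners and gives both chain conditions for $\preceq$ on the idempotents of $T$.

**Lemma 2.1** *If $T$ is chain-finite, then $S$ has finite depth.*

**Proof.** Let $Sf_1,Sf_2,\dots$ be a monotone sequence, with idempotents $f_i\in T$. Each join $\sum_{i\ge N}f_i$ is a finite subsum, and for large $N$ it has a constant value $u$. So, for large $i$, the element $u$ is a sum of terms preceding $f_i$ and also a sum of terms following $f_i$. One of these expressions gives $uf_i=u$ and the other gives $f_iu=f_i$. Thus $Sf_i=Su$ for large $i$. Right ideals are treated symmetrically. $\square$

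A *form* on an idempotent commutative monoid is a monoid homomorphism to $(\mathbf B,+)$. Let $A$ be an additively idempotent semiring. Its forms constitute a bisemimodule $A^*$ with $(a\chi b)(x)=\chi(bxa)$. Homomorphisms $M\to A^*$ correspond to forms on $M$, and $\mathbf B$ is an injective cogenerator for semilattices with zero. Hence $A^*_A$ is an injective cogenerator.

A form $\chi$ is *right* (*left*) *nondegenerate* if $x\mapsto\chi x$ ($x\mapsto x\chi$) is injective. It is *Frobenius* if both maps are bijections $A\to A^*$. For $d\in A$, define the form $\chi_d$ by $\chi_d(x)=0\iff x\le d$. We call $d$ **dualizing** if $\chi_d$ is right and left nondegenerate. Thus each $x$ is determined by the set $\{s\mid xs\le d\}$, and also by the set $\{s\mid sx\le d\}$.

Let $A$ be chain-finite. Then every form is some $\chi_d$, so $A^*$ is $A$ with the reversed order, and every form on $A^*$ is an evaluation. If $d$ is dualizing, the maps $x\mapsto\max\{s\mid xs\le d\}$ and $x\mapsto\max\{s\mid sx\le d\}$ are injective and form a Galois connection. They are therefore mutually inverse, and $\chi_d$ is Frobenius. Consequently there is a semiring automorphism $\nu$ of $A$ such that
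$$\chi_d(xy)=\chi_d(y\,\nu(x)),\qquad \chi_d\circ\nu=\chi_d. \tag{1}$$

**Lemma 2.2** *On a chain-finite, additively idempotent, right self-injective semiring $A$, every right nondegenerate form $\chi$ is Frobenius.*

**Proof.** If $\theta$ is an endomorphism of $A^*_A$, then $\psi\mapsto\theta(\psi)(1)$ is the evaluation at some $a$, and $\theta(\psi)=a\psi$. So $\mathrm{End}(A^*_A)\cong A$. The injective subsemimodule $\chi A\cong A$ is thus $eA^*$ for an idempotent $e$. Comparing endomorphism semirings gives $A\cong eAe$, so $e=1$ by Lemma 2.1. Hence $\chi A=A^*$ separates points, that is, $\chi$ is left nondegenerate. $\square$

The next lemma is the part of Morita theory that we need.

**Lemma 2.3** *Let $e$ be an idempotent such that $SeS=zS$ for a central idempotent $z$.*

*(1) If $a\ne b$ in $eS$, then $ax\ne bx$ for some $x\in Se$.*

*(2) If $eSe$ is right CP, then every quotient of $eS$ is projective.*

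*(3) If $eSe$ is right self-injective, then $eS$ is injective.*

*(4) If $eTe$ is chain-finite, so is $zT$.*

*(5) If $e\in T$ and $\chi$ is a Frobenius form on $eSe$, then every form on $Se$ is $y\mapsto\chi(ay)$ for a unique $a\in eS$.*

**Proof.** Write $z=\sum x_iy_i$ with $x_i\in Se$ and $y_i\in eS$. Then $a=\sum(ax_i)y_i$ for $a\in eS$, which gives (1). It also shows that a congruence on $eS$ is determined by its restriction to $eSe$. If that restriction is $\ker f$, the quotient is isomorphic to $fS$. This gives (2).

For (3), let $N\subseteq M$ and $h\colon N\to eS$. Extend $h|_{Ne}$ to an $eSe$-homomorphism $H\colon Me\to eSe$. Then $m\mapsto\sum H(mx_i)y_i$ is an $S$-homomorphism extending $h$.

For (4), the map $a\mapsto(y_iax_j)_{i,j}$ embeds $(zT,+)$ in a finite power of $eTe$.

For (5), given a form $\psi$, choose $a_i\in eSe$ with $\chi(a_ib)=\psi(x_ib)$ for all $b\in eSe$, and take $a=\sum a_iy_i$. Uniqueness follows from (1). $\square$

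The following semirings will play the role of division rings. An additively $\pi$-regular semiring $A$ is **elementary** if it has a central idempotent $g\ne1$ in $I^+(A)$, called its *core*, such that:

**(E1)** every element of $A\setminus gA$ is a unit;

**(E2)** $\{a\in gA\mid a\le1\}$ has a greatest element, and this element is dualizing in $gA$;

**(E3)** if $A$ is not additively regular, then $1$ is the only unit $u$ with $gu=g$.

Division rings, $\mathbf B$, and the semirings $\mathbf B_3$, $B(3,1)$ and $\mathrm{Ext}(D)$ of [8], where $D$ is a division ring, are elementary.

Under (E1), the core is the identity of the ideal of nonunits, so isomorphisms preserve it. If $A$ is not additively idempotent, then $g=\varepsilon$ and the idempotent $1+g$ equals $1$ or $g$. In the first case $R(A)$ is a division ring, and we say that $A$ has *division type*. In the second case it has *nil type*.

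Suppose that $eSe$ satisfies (E1) with core $g$, and that $e$ satisfies the conclusion of Lemma 2.3(1). Then
$$s\in eS,\ \ gs\ne s\quad\Longrightarrow\quad sv=e\ \text{ for some } v\in Se. \tag{2}$$
Indeed, $gsx\neq sx$ for some $x\in Se$, and so $sx$ is a unit of $eSe$.

**Lemma 2.4** *Let an additively idempotent semiring $A$ satisfy (E1) and have no distinct comparable units. Then $g<1$ (lower type) or $g>1$ (upper type). Write $\{1,g\}=\{c,c^+\}$ with $c<c^+$.*

*(1) If $a\not\le c$, then $c^+\le a+c$.*

*(2) In the lower type, $a<1$ implies $a\le g$, and $ga=g$ implies $a\in\{1,g\}$.*

**Proof.** The idempotent $1+g$ is $1$ or $g$. Every element other than $1$ that is comparable with $1$ lies in $gA$.

In the upper type, $a\not\le1$ gives $a+1=g(a+1)\ge g$. In the lower type, $a<1$ gives $a=ga\le g$, while $a\not\le1$ gives $1\le a+1=ga+g\le a+g$. Finally, let $ga=g\ne a$ in the lower type. Then $a$ is a unit and $a>g$, so $a\ge1$ by (1), and $a=1$. $\square$

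**Lemma 2.5** *Let $S$ be additively regular, $\varepsilon\ne1$, and $1$ primitive. Suppose that $t^\omega$ exists for all $t\le\varepsilon$ in $T$. Then $a+\varepsilon=1$ implies $a=1$.*

**Proof.** We have $\varepsilon a\le\varepsilon$ and $a^k=a^{k+1}+\varepsilon a^k$. Since $\varepsilon a^k$ is eventually constant, $a^\omega$ exists. Also $1=(a+\varepsilon)^k=a^k+\varepsilon$. Primitivity gives $a^\omega=1$, and so $a=1$. $\square$

## 3. On the structure of right CP-semirings

The first two results need no finiteness assumption.

**Lemma 3.1** *Let $S$ be a right CP-semiring.*

*(1) $S$ has the DCC on idempotents.*

*(2) Every corner $eSe$ is right CP* [8, Proposition 5.1], *and the conclusion of Lemma 2.3(1) holds for every idempotent $e$.*

*(3) If $x\ne y$, then there are $s,t\in S$ such that exactly one of $xs+t$ and $ys+t$ equals $1$.*

*(4) If $t\le1$ or $t\ge1$, then $t^m\le t^{m+1}\le t^m$ for large $m$.*

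*In particular, $S$ is additively $\pi$-regular, $t^\omega$ exists for every $t\in T$ comparable with $\varepsilon$, and distinct units of $T$ are incomparable.*

**Proof.** (1) Right congruences are finitely generated, so they satisfy the ascending chain condition. Moreover, $e\prec f$ implies $\ker f\subsetneq\ker e$.

(2) Let $\sigma$ be a right congruence on $eSe$. On $eS$, put $a\sim b$ iff $ax\,\sigma\,bx$ for all $x\in Se$. This congruence restricts to $\sigma$. Its quotient is projective, so it is the kernel of left multiplication by an idempotent $f\in eSe$. Thus $eSe$ is right CP. If $\sigma$ is the diagonal, then $f=e$, and so $\sim$ is the diagonal.

(3) The right congruence generated by $(x,y)$ is the equivalence relation generated by the pairs $(xs+t,ys+t)$. It contains $(1,e)$ for some $e\ne1$.

(4) Let $t\le1$, and let $\ker f$ be the right congruence generated by $(1,t)$, so that $ft=f$. The pairs $(x,y)$ with $t^nx\le y$ and $t^ny\le x$ for some $n$ form a right congruence. It contains $(1,t)$, and hence $(1,f)$. So for some $n$ and all $m$,
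$$t^{2n}\le t^nf=t^nft^m\le t^m.$$
For $t\ge1$, reverse the inequalities.

For the last assertions, take $t=1+1$, and then apply (4) to the corner $T$. $\square$

**Proposition 3.2** *Let $S$ be a right CP-semiring in which $1$ is primitive.*

*(1) Let $1=a+b$. If $b\in T$, or if $S$ is not additively regular, then $a=1$ or $b=1$.*

*(2) If $S\ne T$, then (E1) and (E3) hold with $g=\varepsilon$, and the form on $T$ vanishing exactly on $\{a\in T\mid a\le1\}$ is right nondegenerate.*

**Proof.** Write the congruence $\{(x,y)\mid x\le y\le x\}$ as $\ker f$ for an idempotent $f$.

*Case 1: $f\ne1$.* We have $f+c=1$ and $1+c'=f$ for some $c,c'$. Then $1$ absorbs $c+c'$, so $\varepsilon c\le1\le f$. Replacing $c$ by $\eta c$, we get $f=1-c$. Now $f^2=f$ gives $1+c^2=1+c$, whence
$$\varepsilon c^k+c^{k+2}=\varepsilon c^k+c^{k+1}\qquad(k\ge1).$$
Since $\varepsilon c^k$ is eventually constant, $c^\omega$ exists. Adding $1$ to these equations gives $1+c^\omega=1+c$, so $f+c^\omega=1$. By primitivity, $c^\omega=1$. Thus $S$ is additively regular, and $\varepsilon\ne1$ because $\le$ is not antisymmetric. Lemma 2.5 applies and gives (1).

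Put $R=R(S)$ and let $\varepsilon\ne r\in R$. The right congruence generated by $(r,\varepsilon)$ lies in $\ker\varepsilon$. So it is $\ker e$ for an idempotent $e\in R$ other than $1$. As $1=e+(1-e)$, primitivity gives $e=\varepsilon$. Hence $1$ is joined to $\varepsilon$ by a sequence of pairs $(rs+t,\varepsilon s+t)$ of elements of $R$. The difference of such a pair is $r(s+\varepsilon)\in rR$. So $1\in rR$, and $R$ is a division ring.

Let $x\ne\varepsilon x$. By Lemma 3.1(3), some $xs+t$ and $\varepsilon xs+t$ are distinct elements of $R$. Then $r=xs+\varepsilon$ is a unit of $R$, and $xsr^{-1}=1$ by Lemma 2.5. This proves (E1), and (E3) is vacuous.

*Case 2: $\le$ is antisymmetric.* Then $\eta=\varepsilon=n1$ for large $n$. Let $1=a+b$. Using $a^ib^j=a^i(a+b)b^j$ repeatedly, we get $1=\sum_k\binom nka^kb^{n-k}$. For large $n$ this reads $1=c+w$, where $c=a^\omega+b^\omega$, $w\in T$ and $w\le\varepsilon a$.

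Since $w=cw+w^2$ and $cw\le c$, we have $1=c+w^2$. Iterating gives $1=a^\omega+b^\omega+w^\omega$. So one of $a,b,w$ equals $1$. If $w=1$, then $S=T$ and $a=1$. This proves (1), with no condition on $b$.

Let $S\ne T$ and $x\ne\varepsilon x$, and choose $s,t$ for this pair as in Lemma 3.1(3). The element $1$ absorbs $xs$ iff it absorbs $\varepsilon xs$, so $t\ne1$. Hence $xs=1$ by (1). This proves (E1).

For (E3), put $x\sim y$ if $x=y$, or if $x,y$ are units with $\varepsilon x=\varepsilon y$. This is compatible with right multiplication. By (1), if $x+z$ is a unit, then it equals $x$ or $z$. A unit cannot absorb a unit: $1+u=1$ would give $\varepsilon u\le 1$, hence $\varepsilon u=\varepsilon\le1$, which is false. So a sum of two units lies in $T$. For a unit $x$ and $z\in T$, the sum $x+z$ is $x$ if $x^{-1}z\le1$, and $\varepsilon x+z$ otherwise. The alternative depends only on $\varepsilon x$ and $z$. Thus $\sim$ is a right congruence. Its class of $1$ contains no other idempotent, so it is the diagonal.

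*Nondegeneracy, in both cases.* Let $S\neq T$ and $x\ne y$ in $T$, say $xs+t=1\ne ys+t$. Then $t=1$ by (1), so $xs\le1$ and $ys\not\le1$. $\square$

**Theorem 3.3** *Let $S$ be a right CP-semiring of finite depth. Then:*

*(1) $eSe$ is elementary for every primitive idempotent $e$;*

*(2) every ideal is generated by a central idempotent;*

*(3) $T$ is chain-finite;*

*(4) if $S$ is additively regular, it is right self-injective;*

*(5) every right nondegenerate form on $T$ is Frobenius.*

**Proof.** We prove the five statements together, by induction on corners.

(1) We may assume that $e=1$. It suffices to find a central idempotent $g\in T$, $g\neq1$, satisfying (E1) and (E3), such that the form on $gS$ vanishing exactly on the elements $\le1$ is right nondegenerate. Then (E2) follows from (3) and (5) for $gS$. By Proposition 3.2 we may assume that $S=T$. Let $\kappa$ be the kernel of $x\mapsto\chi_1x$.

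First note that if $g$ is an idempotent and $gS$ is the set of nonunits, then $g$ is central. Indeed, $sg=gsg$ for all $s$. So $x\in gS$ and $xg$ agree on $Sg$, and $x=xg$ by Lemma 3.1(2).

*Suppose that $\kappa=\ker g$ with $g\ne1$.* Let $x\ne gx$, and choose $s,t$ for this pair as in Lemma 3.1(3). Since $xs\le1$ iff $gxs\le1$, we have $t\ne1$. So $xs=1$ by Proposition 3.2(1). Thus $gS$ is the set of nonunits. Finally, $\kappa$ is the diagonal on $gS$, as required.

*Suppose that $\kappa$ is the diagonal.* Then
$$x\le y\iff\text{for all } s,\ \ ys\le1\text{ implies } xs\le1. \tag{3}$$
The set $P=\{x\mid x<1\}$ is closed under sums. Its idempotents form a directed set on which $\le$ agrees with $\preceq$, so there is a greatest one, $q$.

By (3), $\ker q$ contains a pair $(x,y)$ with $x\le1$ and $y\not\le1$. So it contains $(1,h)$, where $h=(1+y)^\omega>1$. On idempotents $\ge1$, the order $\le$ is the reverse of $\preceq$. Hence we can choose a minimal idempotent $g$ with $1<g\le h$, and then $qg=q$.

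We claim that $Pg\subseteq P$. Let $x\in P$. Clearly $xg\neq1$. If $xg\not\le1$, then $1+xg$ is an idempotent with $1<1+xg\le g$. Therefore
$$g=1+xg=1+x^2g=\dots=1+x^\omega g\le1+qg=1,$$
a contradiction. Thus $\chi_1(xg)=\chi_1(x)$ for all $x\ne1$.

It follows that $\chi_1(xs)=\chi_1(x\cdot gsg)$ for $x\in Sg$ and $s\in S$. So $\chi_1$ is right nondegenerate on $gSg$, and hence Frobenius there by induction. Given $x\in Sg$, choose $a\in gSg$ with $\chi_1(xb)=\chi_1(ab)$ for all $b\in gSg$. Then $\chi_1x=\chi_1a$, so $x=a$. Thus $Sg=gSg$.

For $x\in P$ we now have $gx\le gxg=xg<1$. So for a nonunit $x$, the inequality $xs\le1$ implies $gxs\le1$. By (3), $gx=x$. Hence $gS$ is the set of nonunits, as required.

(2) Let $I$ be an ideal, and write $\{(x,y)\mid xi=yi\text{ for all }i\in I\}$ as $\ker z$ for an idempotent $z$. Then $zi=i$ for $i\in I$. Since this congruence is two-sided, $zx=zxz$ for all $x$.

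Let $e\preceq z$ be primitive, with core $g$. Since $(e,g)\notin\ker z$, we have $ei\ne gi$ for some $i\in I$. By formula (2), $e\in I$. As $z$ is a sum of such idempotents, $I=zS$. Finally $xz\in I$, so $xz=zxz=zx$.

(3) Write $1=\sum e_j$ with $e_j$ primitive, and let $Se_jS=z_jS$ with $z_j$ central. By (1), $e_jTe_j$ is a proper corner of $S$ together with at most an antichain of units. So it is chain-finite. Since $T$ embeds in $\prod z_jT$, Lemma 2.3(4) applies.

(4) The semimodule $S_S$ is a retract of $\bigoplus e_jS$. By Lemma 2.3(3), we may assume that $1$ is primitive. Let $g$ be the core.

*Let $S=T$.* Take $c$ as in Lemma 2.4. We show that $x\mapsto\chi_cx$ is an isomorphism $S\to S^*$. By (E2), $\chi_c$ is Frobenius on $gS$. So the map separates $x$ and $y$ if $gx\ne gy$. If $gx=gy$ and $x\ne y$, one of them is a unit, and we may assume that $x=1$. Then $\chi_c(y)\ne\chi_c(1)$: in the lower type $y=g$, and in the upper type $y$ is $g$ or a unit other than $1$.

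Now let $\psi\in S^*$. If $\psi(x)=\psi(gx)$ for all $x$, then $\psi\in\chi_c\,gS$. Otherwise there is a unit $u$ such that $\psi u$ separates $1$ from $g$. Then $\psi u=\chi_c$ by Lemma 2.4(1).

*Let $S$ have division type.* Put $R=R(S)$. By (E2), $\varepsilon$ is dualizing in $T$. Given $N\subseteq M$ and $h\colon N\to S$, put
$$N_0=\{n\in N\mid\varepsilon h(n)\le\varepsilon\},\qquad M_0=\{m\in M\mid m\le n\text{ for some }n\in N_0\}.$$
There is a unique homomorphism $h_0\colon M\to T$ such that $h_0(m)s\le\varepsilon\iff ms\in M_0$ for all $s\in T$. It extends $\varepsilon h$, and $M_0=\{m\mid h_0(m)\le\varepsilon\}$.

The groups of differences of $N_0$ and $M_0$ are vector spaces over $R$. The first embeds in the second, because $N_0$ is cofinal in $M_0$. So $n\mapsto h(n)+\varepsilon$ extends to an additive, $R$-equivariant map $\lambda\colon M_0\to R$. This map sends additive idempotents to $\varepsilon$.

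If $h_0(m)<\varepsilon$, then $\lambda(m)=\varepsilon$. Indeed, choose $s\in T$ with $s\not\le\varepsilon$ and $ms\in M_0$. The element $\varepsilon+s$ is not a unit of $T$, so $1+s\in T$. Hence both $m+ms$ and $ms$ are additively idempotent.

Define $H(m)=\lambda(mu^{-1})u$ if $h_0(m)=\varepsilon u$ for a unit $u$ of $S$, and $H(m)=h_0(m)$ otherwise. By $R$-equivariance, the choice of $u$ does not matter. The map $H$ extends $h$, satisfies $\varepsilon H=h_0$, and commutes with multiplication by units and by elements of $T$.

It remains to check additivity. If $h_0(m+m')$ is not of the form $\varepsilon u$, then $H(m)+H(m')$ is a nonunit, so it equals $h_0(m+m')$. Otherwise we may assume that $h_0(m+m')=\varepsilon$. Then $H(m)+\varepsilon=\lambda(m)$, whether $h_0(m)=\varepsilon$ or $h_0(m)<\varepsilon$, and likewise for $m'$. Hence $H(m)+H(m')=\lambda(m+m')=H(m+m')$.

(5) Apply (3), statement (4) for the corner $T$, and Lemma 2.2. $\square$

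The next theorem is the source of the left-right symmetry.

**Theorem 3.4** *If $S$ is a right CP-semiring of finite depth, then $T$ has a dualizing element $d\le1$.*

**Proof.** Write $1=e_1+\dots+e_n$ with the $e_j$ primitive and $n$ minimal. Let $g_j$ be the core of $A_j=e_jSe_j$. If $e_j\in T$, take $c_j<c_j^+$ as in Lemma 2.4. Otherwise let $c_j$ be the element given by (E2). In both cases $\chi_{c_j}$ is right nondegenerate on $e_jTe_j$; for $e_j\in T$ this was shown in the proof of Theorem 3.3(4).

Define forms on $T$ by $\tau_j(x)=\chi_{c_j}(e_jxe_j)$. Let $w_j$ be the greatest element of $Te_j$ on which $\tau_j$ vanishes. Then $c_j\le w_j$ and $e_jw_j=c_j$. We use three facts.

(a) *If $e_k\in T$ and $j\ne k$, then $e_ke_je_k<e_k$.* Otherwise $e_k\le e_j$, contrary to the minimality of $n$.

(b) *If $y+x=e_k$ with $y\in Se_k$ and $x\in Te_k$, then $y=e_k$ or $x=e_k$.* By Proposition 3.2(1), $e_ky=e_k$ or $e_kx=e_k$. In the first case $x\le e_k\le y$, so $y=y+x$. In the second case $e_k\le x\le e_k$ in $T$.

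(c) *If $x\ne y$ in $Se_j$, then there are $k$, $s\in e_jSe_k$ and $t\in Se_k$ such that exactly one of $xs+t$ and $ys+t$ equals $e_k$.* This follows from Lemma 3.1(3) by multiplying on the right by a suitable $e_k$.

When $j$ is fixed, we omit it from $e_j,g_j,c_j,c_j^+,w_j$.

*Step 1: if $e_j\notin T$, then $w_j\le1$.* Put $x=w+e$. Then $ex=e$ and $\varepsilon x=w+g\ne x$.

Let $A_j$ have division type, and let $\ker f$ be the right congruence generated by $(x,\varepsilon x)$. Each elementary step of this congruence adds or subtracts some $xs$, $s\in eS$, where $\varepsilon xs$ lies below the element being changed. By induction on the number of steps from $1$ to $f$, we have $f=1+xs$ with $s\in eS$ and $\varepsilon xs\le1$. Multiplying $fx=\varepsilon x$ on the left by $e$ gives $e+sw+se=g$. So $-se+g=e$, and $-se=e$ by Lemma 2.5. Hence $w=wse\le\varepsilon xse\le1$.

Let $A_j$ have nil type, and apply (c) to $x$ and $\varepsilon x$. Then $s\ne gs$, so by formula (2), $sv=e$ for some $v\in e_kSe$. The idempotent $vs$ is not in $T$, so $vs=e_k$. Thus $A_k\cong A_j$ has nil type. Note that $s+\varepsilon s=\varepsilon s$.

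If $\varepsilon xs+t=e_k$, then $t=e_k$ by (b), and so $xs+t=e_k$ as well. This is excluded. Therefore $s+t'=e_k\ne\varepsilon s+t'$, where $t'=ws+t$.

By Proposition 3.2(1), $e_kt'=e_k$ or $e_ks=e_k$. The first alternative gives $s+t'\le t'$, hence $\varepsilon s\le t'$, hence $s+t'=t'=\varepsilon s+t'$. This too is excluded. So $e_ks=e_k$ and $v=e_ksv=e_ke\le1$. Finally $w=wsv\le e_kv=v\le1$.

*Step 2: the element $d$.* Let $F$ be the set of $k$ such that $A_k$ has lower type and $w_k\le1$. Let $d$ be the greatest $x\in T$ such that $x\le1$ and $\tau_k(x)=0$ for all $k\in F$. By (a) and Lemma 2.4(2), for $y\in Te_j$ we have
$$\begin{aligned}&y\le d\iff y\le1&&\text{if }j\notin F,\\&y\le d\iff\tau_j(y)=0\iff y<e_j&&\text{if }j\in F.\end{aligned}\tag{4}$$

If $x\ne y$ in $T$, then $e_jx\ne e_jy$ for some $j$. By Lemma 3.1(2) and the nondegeneracy of $\chi_{c_j}$, we get $\tau_j(xa)\ne\tau_j(ya)$ for some $a$. In view of Theorem 3.3(5), it therefore suffices to find, for each $j$, an element $s$ such that
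$$\tau_j(x)=\chi_d(xs)\quad\text{for all }x\in T. \tag{5}$$
If $e_j\notin T$ or $j\in F$, then $s=e_j$ works, by Step 1 and (4).

*Step 3: the case $e_j\in T$, $j\notin F$.* Apply (c) to $w$ and $w+c^+$. Suppose that $ws+t\ne e_k$. Then $c^+s=e_k$ by (b), so $k=j$ by (a). Hence $c^+=s=e$ and $w=ws\le e$, which means that $j\in F$. Therefore $ws+t=e_k$, so that $ws\le1$ and $c^+s\not\le1$.

If $\tau_j(x)=0$, then $xs\le ws$. If $\tau_j(x)=1$, then $c^+s\le xs+ws$ by Lemma 2.4(1). Thus
$$\tau_j(x)=0\iff xs\le ws\iff xs\le1. \tag{6}$$
This gives (5) provided that $ws\le d$.

Suppose that $ws\not\le d$. By (4), $k\in F$ and $ws=e_k$. Since $cs\ne c^+s$, formula (2) gives $v\in e_kSe$ with $sv=e$. Then $w=wsv=v$. So $a\mapsto was$ is an isomorphism $A_j\to A_k$, and $A_j$ has lower type. In particular $s=c^+s\not\le1$, so $\tau_k(s)=1$ by (4). Hence $e_k\le s+g_k$, and multiplication by $w$ gives $w\le e+g_kw$.

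For $y\in Sg_k$, the equivalences (4) and (6) and the above isomorphism give
$$g_ky\le g_k\iff y\le1\iff\tau_j(yw)=0\iff eyw\le g\iff g_kwy\le g_k.$$
Apply this to $yb$ for all $b\in g_kA_k$. By (E2) we obtain $g_ky=g_kwy$, and so $g_kw=g_k$ by Lemma 3.1(2). Thus $w\le e+g_k\le1$, and $j\in F$. This contradiction completes the proof. $\square$

## 4. CP-semirings of finite depth and their left-right symmetry

For idempotents $f,f'$, call $a\in fSf'$ *invertible* if $ab=f$ and $ba=f'$ for some $b\in f'Sf$.

**Lemma 4.1** *Let $\mu$ be an automorphism of a chain-finite additively idempotent semiring $T$ with identity $\varepsilon$, and let $f$ be an idempotent. If $a\in fT\mu(f)$ is invertible and $a\le\varepsilon$, then $a=f=\mu(f)$.*

**Proof.** The invertible elements $a_n=a\mu(a)\cdots\mu^{n-1}(a)$ of $fT\mu^n(f)$ form a descending sequence. So $a_n=a_n\mu^n(a)$ for some $n$. Multiplying by the inverse of $a_n$ gives $\mu^n(f)=\mu^n(a)$. Thus $f=a=a\mu(f)\le\mu(f)$. The ascending sequence $\mu^n(f)$ stabilizes, so $f=\mu(f)$. $\square$

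We can now prove the first main result.

**Theorem 4.2** *For a semiring $S$, the following conditions are equivalent:*

*(1) $S$ is a right CP-semiring of finite depth;*

*(2) $S$ is a left CP-semiring of finite depth;*

*(3) $S$ is additively $\pi$-regular, has the DCC on idempotents, $T=I^+(S)$ is chain-finite, and:*

- *(a) every ideal of $S$ is generated by a central idempotent;*
- *(b) $eSe$ is elementary for every primitive idempotent $e\notin T$;*
- *(c) $T$ has a dualizing element $d$ with $1+d=1$.*

**Proof.** Section 3 gives (1) $\Rightarrow$ (3). Condition (3) is left-right symmetric, and it implies finite depth by Lemma 2.1. So it remains to show that (3) implies that $S$ is right CP.

All parts of (3) except possibly (c) pass to corners. For (a), note that an ideal $I$ of $fSf$ equals $f(SIS)f$. Call an idempotent $f$ *good* if $f\ne1$ and $fSf$ satisfies (c). By induction on corners and Lemma 2.3(2), all quotients of $fS$ are projective when $f$ is good. It therefore suffices to prove:

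$$\textit{Every nondiagonal right congruence }\rho\textit{ contains }(1,f)\textit{ for a good }f.$$

Put $\chi=\chi_d$ and take $\nu$ as in formula (1). If $\nu$ fixes $\varepsilon f$, then $\chi(fx)=\chi(xf)$ on $T$, so $\chi$ is nondegenerate on both sides on $fTf$. Moreover, each $x\le d$ in $fTf$ satisfies $x=fxf\le f$. Hence *an idempotent $f\ne1$ with $\nu(\varepsilon f)=\varepsilon f$ is good.*

Fix a decomposition $1=\sum e_i$ into primitive idempotents.

*Step 1.* We show that if $e=e_i\notin T$, then
$$y\in Te,\ \ ey\le e\quad\Longrightarrow\quad y\le d. \tag{7}$$
Let $g=\varepsilon e$ be the core, let $c$ be the element given by (E2), and put $g'=\nu^{-1}(g)$. Choose $b\in T$ with $\chi(bx)=\chi_c(gxg)$ for all $x\in T$. By uniqueness, $b\in g'Tg$. If $\chi(g'x)=\chi(xg)=0$, then $xg\le1$, so $gxg\le e$ and $\chi(bx)=0$. Hence $b\le g'\le\varepsilon$.

By Lemma 2.3(5), left multiplication by $b$ is injective on $gT$, and there is $a\in gT$ with $\chi(y)=\chi_c(ay)$ on $Tg$. Then $\chi(bax)=\chi(xg)=\chi(g'x)$, so $ba=g'$. From $b(ab)=bg$ we get $ab=g$. Thus $b$ is invertible, and Lemma 4.1 gives $b=g'=g$. So $\chi(y)=\chi(by)=\chi_c(ey)$ on $Tg=Te$, which proves (7).

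*Step 2: $\rho$ is the diagonal on $T$.* Take $x\,\rho\,y$ with $x\ne y$; then $\varepsilon x=\varepsilon y$. Choose $e=e_i$ with $ex\ne ey$, and then $a\in Se$ with $exa\ne eya$. Here $e\notin T$, and one of $exa,eya$ is a unit of $eSe$. So we may assume that $x,y\in Se$ and $ex=e\ne ey$.

Write $1=e+r$ and $g=\varepsilon e$. From $x=e+rx$ we get $e=e+erx$. By (7), $\varepsilon ry=\varepsilon rx\le e$. In particular $\varepsilon x=\varepsilon y=g$.

In the nil type, $u+\varepsilon u=\varepsilon u$ for all $u\in Se$, and $ey=g$ by (E1) and (E3). So $x=e+rx=e$ and $y=g+ry=g$. Hence $1=e+r\ \rho\ g+r=1+g$. Put $f=1+g$.

In the division type, $g\,\rho\,b$ for $b=y-x$, and $eb$ is a nonzero element of the division ring $R(eSe)$. Multiplying $b$ on the right by a unit of that ring, we may assume that $eb=-e$. Then $b^2=-b$ and $1=1+g\ \rho\ 1+b$. Put $f=1+b$.

In both cases $f$ is an idempotent with $efe=g$ and $\varepsilon f=\varepsilon$. So $f$ is good.

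*Step 3: the primitive idempotents of $T$.* Let $e\in T$ be primitive. If $e=a+b$ in $eTe$, then $e=(a+b)^{2k}\le a^k+b^k$ for all $k$. So $e=a^\omega+b^\omega$, and $a=e$ or $b=e$. Hence the nonunits of $eTe$ form an ideal, and (E1) holds by (a). Distinct units are incomparable by chain-finiteness. Thus Lemma 2.4 applies and provides $c<c^+$. Put $\tau_e(x)=\chi_c(exe)$ for $x\in T$.

Choose $s\in T$ with $\chi(cs)=0$ and $\chi(c^+s)=1$. By formula (1) we may take $s\in eT\nu(e)$. Then Lemma 2.4(1) gives
$$\chi(xs)=\chi(exe\cdot s)=\tau_e(x)\qquad(x\in T). \tag{8}$$
This determines $s=s_e$ uniquely, so $\nu(s_e)=s_{\nu(e)}$.

By formula (2), $st=e$ for some $t=t_e\in\nu(e)Te$. The corner at $ts$ is isomorphic to $eTe\cong\nu(e)T\nu(e)$, so $ts=\nu(e)$. Hence $tcs=\nu(c)$, and $cs$ is an invertible element of $cT\nu(c)$. As $cs\le d\le\varepsilon$, Lemma 4.1 gives
$$cs=sc=c=\nu(c). \tag{9}$$

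Let $E$ be a minimal set of primitive idempotents of $T$ with sum $\varepsilon$. It is an antichain. A primitive $e'\le\varepsilon$ in $T$ equals $e'ee'$ for some $e\in E$, so $e'\le e$. Thus $E$ is the set of maximal primitive idempotents of $T$ below $\varepsilon$, and $\nu$ permutes it. If $e\in E$ has lower type, then $\tau_e$ vanishes on the other members of $E$.

*Step 4: $\rho$ is not the diagonal on $T$.* By nondegeneracy there are $x\,\rho\,y$ in $T$ with $x\le d$ and $y\not\le d$. So $d\ \rho\ d+y$. Since
$$\chi(y)=\sum_{e\in E}\chi(y\nu(e))=\sum_{e\in E}\tau_e(yt_e),$$
we can fix $e\in E$ with $\tau_e(yt)=1$, where $t=t_e$. Let $s=s_e$, and let $g$ be the core of $eTe$. By Lemma 2.4(1), $c^+s\le y+d$. Hence
$$d\ \rho\ d+c^+s,\qquad 1\ \rho\ 1+c^+s. \tag{10}$$

*Case A: $e$ has upper type.* By (9), $s=e=\nu(e)$. Since $g\not\le1$, the idempotent $f=1+g$ is good.

*Case B: $e$ has lower type and $\nu(e)=e$.* By (9) and Lemma 2.4(2), $s=e$. In particular $e\not\le d$. If $e\not\le1$, then $f=1+e$ is good.

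Let $e\le1$, and put $u=d+\sum_{e_i\ne e}e_i$. Then $u+e=1$, so $u\,\rho\,1$ by (10). Let $m$ be the greatest element of $T$ with $m\le\varepsilon$ and $\tau_e(m)=0$. It is fixed by $\nu$, and $m\ne\varepsilon$.

We claim that $\varepsilon u=m$. Suppose that $e_i\ne e$ and $\tau_e(\varepsilon e_i)=1$. Then $e\le\varepsilon e_i$. If $e_i\in T$, this contradicts the maximality of $e$. If $e_i\notin T$, then $e=ee_i$ and $e_ie\le e_i$, so (7) gives the contradiction $e\le d$. Also $\tau_e(d)=\chi(de)=0$. Hence $\varepsilon u\le m$. Conversely, $me\le d$ by (8), so $m=m(\varepsilon u+e)\le\varepsilon u+d=\varepsilon u$.

Now $u^k=u^{k+1}+m^ke$, and $m^ke$ is eventually constant. So $f=u^\omega$ exists. It satisfies $f\,\rho\,1$ and $\varepsilon f=m^\omega$, so it is good.

*Case C: $e$ has lower type and $e':=\nu(e)\ne e$.* By (9), $g$ is the core at both $e$ and $e'$, and $gs=sg=gt=tg=g\le d$.

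Put $s'=\nu^{-1}(s)$, an invertible element of $\nu^{-1}(e)Te$. If $\tau_e(s')=1$, then $e\le es'+g\le s'$. Its inverse $t'$ then satisfies $t'=et'\le s't'\le\varepsilon$, and Lemma 4.1 gives $\nu(e)=e$. So $\tau_e(s')=0$, and $s's\le d$ by (8). Lemma 4.1 with $\mu=\nu^2$ gives $s's=\nu^{-1}(e)=e'$, that is, $s'=t$. Thus $\nu$ interchanges $e$ with $e'$ and $s$ with $t$, and the situation is symmetric under this interchange.

From $\tau_e(t)=0$ we get $ee'=ets\le g$. So $ee'=g$, and likewise $e'e=g$. Consequently
$$se=et=te'=s^2=t^2=g.$$
Let $r$ be the sum of the remaining members of $E$. Then $r^2=r=\nu(r)$, and $\chi(sr)=\chi(rs)=\tau_e(r)=0$. By symmetry, all of $rs,sr,rt,tr$ are $\le d$. Hence $re=rst\le t$ and $er=str\le s$.

Put $\theta=s+t+r$. These relations give
$$\theta^2=\varepsilon,\qquad \theta e=t,\qquad\theta e'=s,\qquad e\theta=s,\qquad\theta r\le\varepsilon.$$
In particular $\theta t=e=s\theta$.

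The element $f=1+s$ is an idempotent, and $f\,\rho\,1$ by (10). Lemma 4.1 shows that $s\not\le\varepsilon$, so $f\ne1$. The Frobenius form $\psi(x)=\chi(x\theta)$ on $T$ satisfies
$$\psi(fx)=\chi(x\theta(\varepsilon+t))=\chi(x(\varepsilon+s)\theta)=\psi(xf).$$
So it is nondegenerate on both sides on $fTf$.

Let $x\in fTf$ with $\psi(x)=0$. Then $x\le d\theta$, so $xr\le d$ and $xe'\le s$. Moreover $xs\le xf=x$, so $xs\le xe'\le s$, and $xe=xst\le e$. Also $\chi(e)=\chi(ee')=0$. Therefore $x=xe+xe'+xr\le d+s\le f$. Thus $f$ is good. $\square$

For additively idempotent semirings, Lemma 2.1 makes the description particularly short.

**Corollary 4.3** *A chain-finite (for instance, finite) additively idempotent semiring is a right (left) CP-semiring iff every ideal is generated by a central idempotent and there is a dualizing element $d\le1$. These are all the additively idempotent right (left) CP-semirings of finite depth.*

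**Examples 4.4** (1) The dualizing elements of $M_n(\mathbf B)$ are the complements of the permutation matrices. One of them lies below the identity iff $n\le2$. This explains the bound in [8, Proposition 4.3].

(2) Let $G$ be any group. Make $K=G\cup\{0,\infty\}$ an additively idempotent semiring in which distinct nonzero elements have sum $\infty$, and $\infty x=x\infty=\infty$ for $x\ne0$. Let $U\in M_n(K)$ be the idempotent matrix with $1$ on the diagonal, $\infty$ above it and $0$ below it. Put $S=UM_n(K)U$.

The ideals of $S$ are $0$, $\infty S$ and $S$. The form $X\mapsto\chi_1(\operatorname{tr}X)$ on $M_n(K)$ is nondegenerate with $\nu=\mathrm{id}$, so it is nondegenerate on $S$. If it vanishes on $X\in S$, then $X_{ii}\le1$, and $\infty X_{ji}\le X_{ii}$ for $i<j$. So $X\le U$. Thus $S$ is a CP-semiring for every $G$ and $n$.

## 5. CI-semirings and Osofsky's theorem

The first three results need no finiteness assumption.

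**Lemma 5.1** *Let $S$ be a right CI-semiring.*

*(1) Every finitely generated left ideal is generated by an idempotent. In particular, $S$ is von Neumann regular, and the conclusion of Lemma 2.3(1) holds for every idempotent.*

*(2) If two nondiagonal right congruences meet in the diagonal, then $1$ is a sum of two nonunits.*

*(3) Every corner is right CI.*

**Proof.** (1) The cyclic subsemimodule $(a_1,\dots,a_n)S$ of $S^n$ is a retract, hence projective. So $\bigcap\ker a_i=\ker e$ for an idempotent $e$, and $a_i=a_ie$. The map $(a_is)_i\mapsto es$ extends to $S^n\to S$, so $e\in\sum Sa_i$. For the last assertion, any $a,b\in eS$ have a common right unit in $Sa+Sb\subseteq SeS$.

(2) A retraction of $S/\rho\times S/\sigma$ onto $S$ gives $1=a+b$ with $\rho\subseteq\ker a$ and $\sigma\subseteq\ker b$.

(3) For an $eSe$-semimodule $N$, put $\tilde N=\mathrm{Hom}_{eSe}(Se,N)$, so that $\tilde Ne\cong N$. Let $N$ be cyclic, $N_1\subseteq N_2$, and $h\colon N_1\to N$. The induced map sends $\tilde N_1eS\subseteq\tilde N_2$ into the cyclic $S$-semimodule $\tilde NeS$. Extend it to $\tilde N_2$ and restrict to $\tilde N_2e$. $\square$

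For a commutative monoid $C$, let $\mathrm{Hom}(S,C)$ be the semimodule of monoid homomorphisms $(S,+)\to C$, with $(\varphi s)(x)=\varphi(sx)$. For an abelian group $G$, let $G^\infty$ be $G$ with an absorbing element $\infty$ adjoined.

**Theorem 5.2** *Every right CI-semiring $S$ is additively regular.*

**Proof.** Let $G$ be the group of differences of the monoid $F=\{a\mid a\le n1\text{ for some }n\}$. Let $\psi\colon S\to G^\infty$ be the canonical map on $F$ and $\infty$ elsewhere. All elements of $\mathrm{Hom}(S,G^\infty)$ are additively regular, so the same holds in its retract $\psi S$. Thus $\psi=\psi+\psi z+\psi$ for some $z\in S$. Evaluating at $1$ gives $n1=n1+1+z$ for some $n\geq1$. Hence $S$ is additively $\pi$-regular.

By von Neumann regularity, $2=4y$ for some $y$. So $2=2^{k+1}y^k\in\eta S$ for large $k$. Thus $\varepsilon s\le2s$ for all $s$.

Take a set $X$ with $|X|>|S|$. In $S^X$, let $\mathbf 1$ be the constant function $1$. Let $x_i$ and $y_i$ be the indicator functions of $\{i\}$ and of its complement. Put $v_{ij}=x_i+y_j$ for $i\ne j$, and let $\sigma$ be the congruence generated by all pairs $(v_{ij},v_{ij}\eta)$.

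Retract $S^X/\sigma$ onto the subsemimodule generated by the class of $\mathbf 1$. Some $x_i$ and $x_j$ with $i\ne j$ have the same image. Then $\mathbf 1=x_j+y_j$ has the same image as $v_{ij}$, and hence $\mathbf 1\ \sigma\ \mathbf 1\eta$.

Let $K=\{v\mid v+\mathbf 1\delta=\mathbf 1\text{ for some }\delta\in T\}$. Suppose that one of $v_{ij}s+t$ and $v_{ij}\eta s+t$ lies in $K$. Its $i$th coordinate shows that $\varepsilon s\le2s\le1$. The two elements become equal after adding $\mathbf 1\varepsilon s$, so both lie in $K$. Thus $K$ is a union of $\sigma$-classes, and $\mathbf 1\eta\in K$. This gives $\varepsilon\le1$, that is, $\eta=1$. $\square$

**Lemma 5.3** *If $S$ is right CI, then the ring $R=R(S)$ is semisimple.*

**Proof.** Let $V=vR$ be a cyclic submodule of an $R$-module $W$. For $u\in W$, define $\hat u\in\mathrm{Hom}(S,W^\infty)$ by $\hat u(x)=u(x+\varepsilon)$ if $\varepsilon x\le\varepsilon$, and $\hat u(x)=\infty$ otherwise. The map $u\mapsto\hat u$ preserves sums and the action of $R$.

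Let $r$ be a retraction onto $\hat vS$, and write $r(\hat u)=\hat vs$. Since $\hat vs\varepsilon=r(\hat u\varepsilon)=\hat v\varepsilon$, we have $\varepsilon s\le\varepsilon$. So $u\mapsto r(\hat u)(1)=v(s+\varepsilon)$ is an $R$-linear retraction of $W$ onto $V$. Thus all cyclic right $R$-modules are injective, and Osofsky's theorem [12] applies. $\square$

Here is the second main result.

**Theorem 5.4** *For a semiring $S$ of finite depth, the following conditions are equivalent:*

*(1) $S$ is a right CI-semiring;*

*(2) $S$ is a left CI-semiring;*

*(3) $S$ is additively regular and satisfies the equivalent conditions of Theorem 4.2.*

*In this case every one-sided ideal of $S$ is generated by an idempotent.*

**Proof.** By symmetry it suffices to compare (1) and (3). Under (3), every cyclic semimodule is a retract of $S_S$, which is injective by Theorem 3.3(4).

Assume (1). By Theorem 5.2, it remains to show that $S$ is right CP.

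*Step 1: chain conditions.* In a descending chain of idempotents $e_i$, the elements $\varepsilon e_i$ are constant from some index $N$ on. The chain then lies in the semisimple ring $R(e_NSe_N)$, so it stabilizes.

Let $L_i=Se_i$ be an ascending chain of finitely generated left ideals. The chain $\varepsilon L_i$ stabilizes by finite depth. Next, $L_i+T=Sf_i$ for an idempotent $f_i$ with $\varepsilon f_i=\varepsilon$. So $L_i+T$ is generated by its intersection with $R(S)$, and this chain stabilizes too. For large $i$ and $x\in L_{i+1}$, we thus have $x=y+v$ with $y\in L_i$ and $v\in T$. Then $x=x+\varepsilon x=y+\varepsilon x\in L_i$. Hence all left ideals are generated by idempotents, which also proves the last assertion of the theorem.

It follows that *if homomorphisms to $S$ separate the points of every semimodule, then $S$ is right CP.* Indeed, each right congruence $\rho$ is then the intersection of the $\ker a$ over the left ideal $\{a\mid\rho\subseteq\ker a\}=Se$. So $\rho=\ker e$.

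By induction on corners, all proper corners are right CP. By Theorems 3.3 and 3.4, a proper corner $B\subseteq T$ has a Frobenius form, so $B\cong B^*$ is a cogenerator over $B$.

*Step 2: $S=T$.* Let $I=Sz$ be a proper ideal, with $z$ idempotent. Then $zS=zSz=:B$, and $I$ is a right $B$-semimodule. Every $B$-homomorphism $I\to B$ is $S$-linear, so it extends to $S\to zS$. It is therefore left multiplication by an element of $B$, and it does not separate $x$ from $zx$. Since $B$ is a cogenerator, $x=zx$ on $I$. Thus $z$ is central, and Lemma 2.3 applies to all idempotents.

Let $J$ be the ideal generated by the idempotents other than $1$. It contains all nonunits, by Lemma 5.1(1).

Suppose that $J=S$. Then $1=\sum x_ky_k$ with $x_k\in Se_k$ and $e_k\ne1$. Sending a form $\psi$ to the forms $y\mapsto\psi(yy_k)$ on the $Se_k$ embeds $S^*$ in $\prod e_kS$, by Lemma 2.3(5). So $S$ is a cogenerator, and Step 1 applies.

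Otherwise $J=gS$ is the set of nonunits, for a central idempotent $g$. We claim that there is no unit $t>1$ with $gt=g$. The nonempty up-directed down-sets of $S$ form a semimodule, with $X+Y$ and $Xs$ defined as the down-sets generated by the elementwise sum and product. It contains $S$, as the set of principal down-sets. Let $z$ be the image of the down-set generated by $\{t^n\mid n\ge0\}$ under a retraction onto $S$. Then $z\ge t$, $zt=z$ and $zg=g$. So $z$ is a nonunit, and $g=z>1$. The same argument with down-directed up-sets and $\{t^{-n}\mid n\ge0\}$ gives $g<1$. This proves the claim.

Let $\rho$ be a nondiagonal right congruence. By Lemma 5.1(2), it contains a pair $x\ne y$ with $gx=gy$. One of these is a unit, so $\rho$ contains some $(1,u)$ with $u\ne1$ and $gu=g$. If $1+u$ were a unit, then $1+u$ or $(1+u)u^{-1}$ would contradict the claim. Hence $1+u=g$, and $1\,\rho\,g$. So $S/\rho$ is a quotient of $gS$, and it is projective by Lemma 2.3(2).

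*Step 3: $S\ne T$.* Now $T$ is a proper corner, so it is chain-finite. Let $e\notin T$ be primitive, $A=eSe$ and $g=\varepsilon e$. By Lemma 5.3 and primitivity, $R(A)$ is a division ring.

For $x\in A$ we have $Ax+Ag=Af$ with an idempotent $f\in R(A)$. If $f=g$, then $x\in gA$. If $f=e$, then $ax+g=e$ for some $a$, and $x$ is a unit by Lemma 2.5. So $A$ satisfies (E1).

As in Step 2, every nondiagonal right congruence on $A$ contains some $(e,u)$ with $e\ne u\in R(A)$. Hence it contains $(e-u,g)$, and so $(e,g)$. By Lemma 5.1(1), every nondiagonal congruence on $eS$ contains $(e,g)$ as well.

Now let $m\ne m'$ in a semimodule $M$. If $m\varepsilon\ne m'\varepsilon$, they are separated by a homomorphism $M\to M\varepsilon\to T$. Otherwise $b=m-m'$ is not additively idempotent, so neither is $be$ for some primitive $e\notin T$. By the preceding paragraph, the map $x\mapsto bx$ is injective on $eS$. Its inverse extends to a homomorphism $h\colon M\to S$. Since $h(b)e=e\notin T$, we have $h(m)\ne h(m')$. Step 1 completes the proof. $\square$

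**Corollary 5.5** *A finite semiring is right CP iff it is left CP. It is right CI iff it is left CI iff it is an additively regular CP-semiring.*

## 6. Concluding examples, remarks and problems

We first show that neither property is symmetric in general. The semiring below is a noncommutative variant of a Sugihara chain; idempotent ordered monoids of this kind are studied in [3].

**Theorem 6.1** *There is a countable additively idempotent semiring that is right CP and right CI, but neither left CP nor left CI.*

**Proof.** Let $S$ be the chain
$$0=a_0<a_1<a_2<\dots<p<1<q<\dots<b_2<b_1<b_0,$$
with maximum as addition. Define ranks by
$$h(a_i)=2i,\qquad h(b_i)=2i+1,\qquad h(p)=h(q)=\omega,\qquad h(1)=\omega+1.$$
Let a product be its leftmost factor of least rank. This multiplication is associative and idempotent.

Left multiplication by $x$ collapses the interval $U_x=\{y\mid h(y)\ge h(x)\}$ to $x$ and fixes everything else. Right multiplication by $x$ does the same with the interval $\{x\}\cup\{y\mid h(y)>h(x)\}$. All these maps are monotone, so $S$ is a semiring.

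*Right CP.* Let $\rho$ be a nondiagonal right congruence; its classes are convex. Let $x$ have least rank among the elements of nonsingleton classes. If $h(x)$ is finite, multiplication by the element $x'$ of rank $h(x)+1$ gives $x\,\rho\,x'$. Since $1$ lies between $x$ and $x'$, we get $x\,\rho\,1$. By the choice of $x$, $\rho=\ker x$. If $h(x)=\omega$, then $p\,\rho\,1$ or $1\,\rho\,q$. Multiplying by $q$ or $p$, respectively, gives $p\,\rho\,q$. So $\rho=\ker p$.

*Right CI.* The forms on $S$ are the $\chi_x$ and the form $\psi$ vanishing exactly on $\{a_0,a_1,\dots\}$. The map $x\mapsto\chi_1x$ sends $a_i,b_i,p,1,q$ to $\chi_{b_i},\chi_{a_i},\chi_q,\chi_1,\psi$, respectively. It is therefore injective, and it misses only $\chi_p$. The form $\chi_p$ covers $\chi_1$ in the chain $S^*$, and $\chi_px=\chi_1x$ for $x\ne1$. So sending $\chi_p$ to $\chi_1$ retracts $S^*$ onto $\chi_1S\cong S$. Thus $S_S$ and all its retracts are injective.

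*The left side.* The partition whose only nonsingleton class is $\{p,1,q\}$ is a left congruence, but it is not the kernel of any right multiplication. So $S$ is not left CP. The right ideal $pS+qS=S\setminus\{1\}$ is not principal. By the dual of Lemma 5.1(1), $S$ is not left CI. $\square$

In infinite depth, an additively regular CP-semiring need not be CI either.

**Example 6.2** Let $C=\{a_i,b_i\mid i\ge1\}\cup\{1\}$, with the operations of Theorem 6.1. Let $S$ consist of $0$, $\infty$ and the symbols $xt^n$, where $x\in C$, $n\in\mathbb Z$, and $n\ge0$ if $x=1$. Put $xt^n\cdot yt^m=(xy)t^{n+m}$ and $xt^n+yt^n=(x+y)t^n$. Let all other sums and products of nonzero elements be $\infty$. This is a commutative additively idempotent semiring.

A congruence identifying $0$ with a nonzero element is universal. Let $\rho$ be any other nondiagonal congruence. If it identifies $xt^n$ with $\infty$ or with an element of another exponent, then $xt^n\,\rho\,\infty$. Multiplying by $a_1t^{-n}$ and adding $1$ gives $1\,\rho\,\infty$, so $\rho=\ker\infty$. Otherwise choose $xt^n$ in a nonsingleton class with $h(x)$ least. Multiplying by $x't^{-n}$, with $x'$ as in Theorem 6.1, gives $\rho=\ker(xt^0)$.

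Thus $S$ is CP. The element $1t^1$ is not von Neumann regular, so $S$ is not CI.

**Remark 6.3** Lemma 3.1 also proves Conjecture 6.1 of [8]: *every zerosumfree right CP-semiring has an infinite element*, in any depth. Indeed, by the DCC, the idempotents $\ge\varepsilon$ in $T$ include a $\le$-maximal one, $z$. For $x\in T$ we have $(z+x)^\omega=z$, so $z$ is the greatest element of $T$. By [8, Proposition 3.10(3)], for every $a\in S$ there are $x,y\in T$ with $a+x=y$. Hence $a+z=z$.

Theorems 4.2 and 5.4 answer Problems 6.2 and 6.3 of [8] in finite depth. We have not described the semirings of infinite depth, and the examples above leave one implication undecided there.

**Problem 6.4** Is every right CI-semiring a right CP-semiring?
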